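\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sAi}{s_{\mathrm{Ai}}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\begin{document}

\title[Spiked $\beta$-ensembles of arbitrary rank]{Limit laws for
spiked $\beta$-ensembles of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the limit laws of the largest eigenvalues of the Hermite and
Wishart $\beta$-ensembles with finitely many critical spikes, for every
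$\beta>0$. They are given by the diffusion and the boundary value
problem of Bloemendal and Vir\'ag, a description previously available
for a single spike or for $\beta=1,2,4$. The proof uses a kernel
identity to move a differential operator from the eigenvalues to the
spikes. It also shows that the Bloemendal--Vir\'ag equation is a sum of
equations, one for each spike, which hold separately.
\end{abstract}

\maketitle

\section{Introduction}
Our aim in this paper is to determine, for every $\beta>0$, how the
largest eigenvalues of a $\beta$-ensemble respond to a finite number of
critical perturbations, or spikes. We treat the Hermite ensemble with
an external source and the Wishart ensemble with unequal variances. In
both cases we prove that a limit law exists, and that it is governed by
the partial differential equation of Bloemendal and Vir\'ag \cite{BV2}.

The problem is easiest to explain by starting with one spike. Take an
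$N\times N$ Gaussian Hermitian matrix whose spectrum fills the interval
$[-2\sqrt N,2\sqrt N]$, and add $a$ to one diagonal entry. The largest
eigenvalue $\lambda_1$ leaves the interval when $a$ passes $\sqrt
N$. In the critical window $a=N^{1/2}-N^{1/6}w$, the distribution
function of $N^{1/6}(\lambda_1-2N^{1/2})$ tends to a deformation
$F(x;w)$ of the Tracy--Widom law. This transition was discovered by
Baik et al.\ \cite{BBP} for complex Wishart matrices; see P\'ech\'e
\cite{Pec} for the Gaussian unitary ensemble and Mo \cite{Mo} for real
Wishart matrices. With one spike there is a tridiagonal model for each
$\beta>0$. Bloemendal and Vir\'ag \cite{BV1} used it to prove that the
limit exists for all $\beta$ and satisfies
\begin{equation*}
  \frac{\partial F}{\partial x}+\frac{2}{\beta}\frac{\partial^2F}{\partial w^2}
  +(x-w^2)\frac{\partial F}{\partial w}=0.
\end{equation*}

In a second paper \cite{BV2} they considered $r$ spikes, with
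parameters $w_1,\ldots,w_r$. Writing $\partial_i=\partial/\partial
w_i$, the equation they found is
\begin{equation}\label{BV}
  r\partial_xF+\sum_{i=1}^r\Big(\frac{2}{\beta}\partial_i^2F
  +(x-w_i^2)\partial_iF\Big)
  +2\sum_{i<j}\frac{\partial_iF-\partial_jF}{w_i-w_j}=0.
\end{equation}
They also expressed the law of each of the top eigenvalues through the
explosions of the associated diffusion. Their proof works with $r\times
r$ blocks of real, complex or quaternion numbers, and so it is confined
to $\beta=1,2,4$. However, $\beta$ is just a parameter in \eqref{BV},
and the spiked ensembles have been defined for all $\beta>0$ by
Forrester \cite{For1,For2} and Dubbs et al.\ \cite{DEKV}. The problem
is therefore to decide whether these ensembles have a limit in the
critical window, and whether it obeys \eqref{BV}. To the best of our
knowledge both questions have been open for $r\geq2$ and
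$\beta\neq1,2,4$. The closest result we know is due to Desrosiers and
Liu \cite{DL}, who exhibited the transition for general $\beta$ and $r$
in averages of products of characteristic polynomials.

We answer both questions affirmatively, for all $\beta>0$ and all
$r$. The top eigenvalues converge jointly, and the limit is the same
for the two ensembles (Theorem \ref{limitThm}). Their distribution
functions form the unique solution of the boundary value problem for
\eqref{BV}, and are given by the diffusion (Theorem
\ref{diffusionThm}). In fact they satisfy more than \eqref{BV}. With
$\theta=\beta/2$, each of the $r$ operators
\begin{equation}\label{Li}
  \mathcal{L}_i=\partial_x+\frac1\theta\partial_i^2+(x-w_i^2)\partial_i
  +\sum_{j\neq i}\frac{\partial_i-\partial_j}{w_i-w_j}
\end{equation}
annihilates them (Theorem \ref{pdeThm}), and \eqref{BV} is the sum of
these $r$ equations.

Our method comes from work of Halln\"as \cite{Hal} on
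Calogero--Moser--Sutherland operators; see also \cite{HL}. There an
identity for a kernel function converts an operator in the particle
variables into an operator in auxiliary variables. The number of
auxiliary variables is dictated by the object under study, and the
number of particles survives only as a parameter. We apply this idea to
a confluent kernel, taking the spikes as auxiliary variables. The
outcome is an exact system of equations in $r+1$ variables with $N$ as
a parameter, and this system takes the place of the missing matrix
model. The equations in $N$ variables from which it is obtained are of
the type found by Muirhead \cite{Mui} and Kaneko \cite{Kan} for
hypergeometric functions.

Some further ingredients are borrowed. The spikes are added one at a
time by a random interlacing step which goes back to Dixon and Anderson
\cite{And}; see Forrester and Rains \cite{FR}. An infinite version of
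this step was used in the bulk by Najnudel and Vir\'ag \cite{NV}, and
for $\beta=1$ the random function that drives it at the edge appears in
work of Bykhovskaya et al.\ \cite{BGS}. We encode point configurations
by Nevanlinna functions and estimate them by loop equations, following
Bourgade et al.\ \cite{BMP} and Bourgade and Huang \cite{BH}.

The paper is arranged as follows. In Section 2 we define the ensembles
and recall the facts that we need. In Section 3 we prove the kernel
identity and deduce the equations for finite $N$. The limit process is
constructed in Section 4, where we also prove convergence. In Section 5
we show that its distribution functions are smooth and are annihilated
by the operators \eqref{Li}. Section 6 treats the diffusion and
uniqueness, and Section 7 mentions some remaining problems.

\section{Spiked $\beta$-ensembles and the Dunkl kernel}
Throughout the paper $\theta=\beta/2>0$ and $r\geq1$ are fixed. By
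$\gamma_1,\gamma_2,\ldots$ we mean independent gamma variables of shape
$\theta$ and mean one. A new independent sequence is used in each step
of every recursion. Points on the real line are listed in decreasing
order, and $\Delta(\lambda)=\prod_{i<j}(\lambda_i-\lambda_j)$.

\begin{definition}[Forrester]\label{ensembleDef}
(i) Given $a\in\R^N$, let $d_1,\ldots,d_N$ be independent normal
variables with means $a_1,\ldots,a_N$ and variance $1/\theta$. For
$l=1,\ldots,N$ let $\lambda^{(l)}$ consist of the $l$ zeros of
\begin{equation*}
  \zeta-d_l+\sum_{j=1}^{l-1}\frac{\gamma_j}{\lambda^{(l-1)}_j-\zeta}.
\end{equation*}
We call $\lambda^{(N)}$ the Hermite $\beta$-ensemble with source $a$.

(ii) Given $\sigma_1,\sigma_2,\ldots>0$, put
$\lambda^{(0)}=(0,\ldots,0)\in\R^p$, and let $\lambda^{(l)}$ consist of
the $p$ zeros of the polynomial
\begin{equation*}
  \Big(\frac1{\sigma_l}+\sum_{j=1}^p\frac{\gamma_j}{\lambda_j^{(l-1)}-\zeta}\Big)
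  \prod_{j=1}^p\big(\zeta-\lambda_j^{(l-1)}\big).
\end{equation*}
We call $\lambda^{(l)}$ the Wishart $\beta$-ensemble with variances
$\sigma_1,\ldots,\sigma_l$.
\end{definition}

For $\beta=1,2,4$ these are the spectra of $\operatorname{diag}(a)+H$
and of $Y\operatorname{diag}(\sigma)Y^*$, where $H$ is a Hermitian and
$Y$ a rectangular Gaussian matrix. For every $\beta$, the first
ensemble with $a=0$ has density proportional to
\begin{equation}\label{hermite}
  |\Delta(\lambda)|^{2\theta}\prod_je^{-\theta\lambda_j^2/2}.
\end{equation}
The second, with $q$ variances equal to one, has $\min(p,q)$ non-zero
points with density proportional to
\begin{equation}\label{laguerre}
  |\Delta(\lambda)|^{2\theta}\prod_j\lambda_j^{\theta(|p-q|+1)-1}e^{-\theta\lambda_j};
\end{equation}
see \cite{FR,For1}.

We consider the following two scalings, in which the spikes enter in
the last $r$ steps.
\begin{itemize}
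\item[(H)] The source consists of $N-r$ zeros followed by
$a_1,\ldots,a_r$, and $N\to\infty$. We put
\begin{equation*}
  x_j=N^{1/6}(\lambda_j-2N^{1/2}),\qquad w_l=N^{-1/6}(N^{1/2}-a_l).
\end{equation*}
\item[(W)] The variances consist of $q$ ones followed by
$\sigma_1,\ldots,\sigma_r$, and $\min(p,q)\to\infty$. We put
\begin{equation*}
  x_j=(\lambda_j-\zeta_+)/\kappa,\qquad w_l=\kappa(\sigma_l^{-1}-\varrho),
\end{equation*}
where
\begin{equation*}
  \zeta_+=(\sqrt p+\sqrt q)^2,\qquad \kappa=\zeta_+^{2/3}(pq)^{-1/6},\qquad
  \varrho=\frac{\sqrt p}{\sqrt p+\sqrt q}.
\end{equation*}
\end{itemize}
An index $n$ will label the members of a sequence of such ensembles.

\begin{theorem}[Ram\'irez, Rider and Vir\'ag \cite{RRV}]\label{RRVThm}
For the densities \eqref{hermite} and \eqref{laguerre}, the sequence
$(x_1,x_2,\ldots)$ converges in finite-dimensional distributions to
$(\fa_1,\fa_2,\ldots)$. Here $-\fa_1<-\fa_2<\cdots$ are the eigenvalues
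of the operator $-d^2/dt^2+t+2\beta^{-1/2}B'(t)$ on $[0,\infty)$ with
Dirichlet boundary condition, $B$ is a Brownian motion, and
$\fa_j\to-\infty$. Moreover, $\log\PP(\fa_1>x)\sim-\frac23\beta
x^{3/2}$ as $x\to\infty$.
\end{theorem}

\begin{lemma}\label{airyLemma}
Each $\fa_j$ has a continuous distribution and finite moments of all
orders.
\end{lemma}

\begin{proof}
Write $B'=g\mathbf{1}_{[0,1]}+B'_\perp$, where $g=B(1)$ is independent
of $B'_\perp$. If $\psi_j$ is the normalised eigenfunction, the
derivative of $-\fa_j$ with respect to $g$ equals
$2\beta^{-1/2}\int_0^1\psi_j^2>0$. Hence $\fa_j$ has no atoms. Its
upper tail is bounded by that of $\fa_1$. For the lower tail we apply
the min-max principle to $j$ smooth functions with disjoint supports,
which bounds $-\fa_j$ by the maximum of $j$ Gaussian variables.
\end{proof}

We next recall the Dunkl operators
\begin{equation*}
  D_{i,a}=\frac{\partial}{\partial a_i}+\theta\sum_{j\neq i}\frac{1-\pi_{ij}}{a_i-a_j},
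  \qquad i=1,\ldots,N,
\end{equation*}
where $\pi_{ij}$ exchanges $a_i$ and $a_j$. The Dunkl kernel
$E(a,\lambda)$ is the entire function on $\C^N\times\C^N$ with
$E(0,\lambda)=1$ and $D_{i,a}E=\lambda_iE$. It satisfies
$E(a,\lambda)=E(\lambda,a)=E(\pi a,\pi\lambda)$ for all permutations
$\pi$, as well as $E(ta,\lambda)=E(a,t\lambda)$ and
$|E(a,\lambda)|\leq e^{|a||\lambda|}$; see e.g.\ R\"osler \cite{Ros}.
Our kernel function is
\begin{equation*}
  \Pi(a,\lambda)=E(\theta a,\lambda)\,e^{-\theta(|a|^2+|\lambda|^2)/2}.
\end{equation*}
The following known formula (cf.\ \cite{For2}) relates it to Definition
\ref{ensembleDef}.

\begin{lemma}\label{densityLemma}
For the Hermite ensemble with source $a$ and any bounded symmetric
function $f$,
\begin{equation*}
  \E f(\lambda^{(N)})=Z_N^{-1}\int_{\R^N}f(\lambda)\Pi(a,\lambda)|\Delta(\lambda)|^{2\theta}d\lambda,
\end{equation*}
where $Z_N$ does not depend on $a$. In particular, the law of
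$\lambda^{(N)}$ is symmetric in $a$.
\end{lemma}

\begin{proof}
The variable $d_l$ is the difference of the sums of the rows
$\lambda^{(l)}$ and $\lambda^{(l-1)}$. For $a=0$ the rows form the
$\beta$-corners process with top row distributed as \eqref{hermite}
\cite{FR}. The branching formula for Bessel functions \cite{GK,GM}
states that in this process
\begin{equation*}
  \E\Big[\exp\sum_ly_ld_l\,\Big|\,\lambda^{(N)}=\lambda\Big]
  =\frac1{N!}\sum_\pi E(y,\pi\lambda).
\end{equation*}
Passing from the source $0$ to the source $a$ multiplies the law of the
array by $\exp(\theta\sum_la_ld_l-\theta|a|^2/2)$, and the formula
follows.
\end{proof}

\section{A kernel identity and equations for finite $N$}
In this section we obtain exact differential equations for the law of
each eigenvalue of the Hermite ensemble with a source. They rest on the
following identity, where $\xi$ is a real parameter.

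\begin{lemma}\label{idLemma}
For $i=1,\ldots,N$,
\begin{equation}\label{kernelId}
  \big(\theta^{-1}D_{i,a}+a_i-\xi\big)D_{i,a}\Pi
  =-D_{i,\lambda}\big((\lambda_i-\xi)\Pi\big).
\end{equation}
\end{lemma}

\begin{proof}
The Leibniz rule holds for $D_i$ when one factor is symmetric. Hence
\begin{equation*}
  D_{i,a}\Pi=\theta(\lambda_i-a_i)\Pi=-D_{i,\lambda}\Pi,
\end{equation*}
and in particular $(\theta^{-1}D_{i,a}+a_i-\xi)\Pi=(\lambda_i-\xi)\Pi$.
Since operators in $a$ commute with operators in $\lambda$, we obtain
\eqref{kernelId}.
\end{proof}

The factor $\lambda_i-\xi$ on the right-hand side allows us to
integrate by parts against a function with a jump at $\xi$.

\begin{proposition}\label{finiteProp}
For $0\leq k<N$, the function
$H(\xi,a)=\PP(\lambda^{(N)}_{k+1}\leq\xi)$ is smooth on $\R^{1+N}$ and
symmetric in $a$. It satisfies
\begin{equation}\label{translation}
  \frac{\partial H}{\partial\xi}+\sum_{j=1}^N\frac{\partial H}{\partial a_j}=0
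\end{equation}
and, for $i=1,\ldots,N$,
\begin{equation}\label{finiteEq}
  \frac1\theta\frac{\partial^2H}{\partial a_i^2}
  +\sum_{j\neq i}\frac{1}{a_i-a_j}\Big(\frac{\partial H}{\partial a_i}-\frac{\partial H}{\partial a_j}\Big)
  +(a_i-\xi)\frac{\partial H}{\partial a_i}=0.
\end{equation}
\end{proposition}

\begin{proof}
We apply Lemma \ref{densityLemma} with $f$ the indicator of the event
that at most $k$ of the $\lambda_j$ exceed $\xi$. The bound on $E$ and
Cauchy's estimates justify differentiation in $a$ under the integral
sign. By Definition \ref{ensembleDef}, $H$ is unchanged when $\xi$ and
all the $a_j$ are shifted by the same amount. This gives joint
smoothness and \eqref{translation}.

Since $H$ is symmetric, the left-hand side of \eqref{finiteEq} equals
$(\theta^{-1}D_{i,a}+a_i-\xi)D_{i,a}H$. Put
$g=(\lambda_i-\xi)\Pi$ and $\omega=|\Delta|^{2\theta}$. By
\eqref{kernelId} we have to show that $\int(D_{i,\lambda}g)f\omega=0$.
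The function $f\omega$ is symmetric and
$\omega/|\lambda_i-\lambda_j|$ is locally integrable, so
\begin{equation*}
  \int\frac{g-\pi_{ij}g}{\lambda_i-\lambda_j}f\omega
  =2\int\frac{g}{\lambda_i-\lambda_j}f\omega.
\end{equation*}
It follows that
\begin{equation*}
  \int(D_{i,\lambda}g)f\omega=\int f\,\frac{\partial(g\omega)}{\partial\lambda_i}.
\end{equation*}
Now fix the variables other than $\lambda_i$. Then $f$ is constant on
each of the half-lines $\lambda_i<\xi$ and $\lambda_i>\xi$, while
$g\omega$ is absolutely continuous and vanishes at $\xi$ and at
$\pm\infty$. Hence the integral is zero.
\end{proof}

We now reduce the number of variables from $N$ to $r$. Let
$F_{k,N}(x;w)$ denote the probability that $x_{k+1}\leq x$ in the
scaling (H), where $w=(w_1,\ldots,w_r)$.

\begin{corollary}\label{finiteCor}
Put $\delta=N^{-1/3}$ and $\mu_i=(1-\delta w_i)^{-1}$. For
$i=1,\ldots,r$, the function $F_{k,N}$ is annihilated by
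\begin{equation}\label{LiN}
  \mu_i\partial_x+\frac1\theta\partial_i^2+(x-\mu_iw_i^2)\partial_i
  +\sum_{\substack{j\leq r\\ j\neq i}}\frac{\partial_i-\partial_j}{w_i-w_j}
  +\delta\mu_i\Big(r\partial_i-\sum_{j\leq r}\partial_j\Big)
\end{equation}
wherever the $w_j$ are distinct and $\delta w_i\neq1$.
\end{corollary}

\begin{proof}
By symmetry we may take $a=(a_1,\ldots,a_r,0,\ldots,0)$. For $i\leq r$,
equation \eqref{translation} shows that the terms with $j>r$ in
\eqref{finiteEq} add up to
\begin{equation*}
  \frac1{a_i}\Big((N-r)\frac{\partial H}{\partial a_i}
  +\frac{\partial H}{\partial\xi}+\sum_{j\leq r}\frac{\partial H}{\partial a_j}\Big).
\end{equation*}
No derivative in $a_{r+1},\ldots,a_N$ remains. We substitute
$a_i=N^{1/2}-N^{1/6}w_i$ and $\xi=2N^{1/2}+N^{-1/6}x$, and multiply by
$N^{1/3}$. Since $1/a_i=N^{-1/2}\mu_i$ and
$N/a_i+a_i-\xi=N^{-1/6}(\mu_iw_i^2-x)$, we arrive at \eqref{LiN}.
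\end{proof}

\section{The spiked Airy process}
In this section we let the steps of Definition \ref{ensembleDef} act on
infinite configurations, and we prove that the spiked ensembles
converge.

A Nevanlinna function is a holomorphic function on the upper half-plane
$\C_+$ with non-negative imaginary part. It can be written uniquely as
\begin{equation*}
  s(z)=b+cz+\int\Big(\frac1{t-z}-\frac t{1+t^2}\Big)d\nu(t)
\end{equation*}
with $b\in\R$, $c\geq0$ and $\nu\geq0$. We use the following standard
facts; see e.g.\ Donoghue \cite{Don}. The Nevanlinna functions that
obey a given bound at one point form a compact set under locally
uniform convergence. Convergence of the functions implies vague
convergence of the measures, and it extends across any real interval
which the measures do not charge.

Let $\mathcal{S}_0$ be the set of Nevanlinna functions with $c=0$ and
$\nu=\sum_j\delta_{x_j}$, for a finite or infinite sequence $x_1\geq
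x_2\geq\cdots$. We call the $x_j$ the points of $s$, and note that
\begin{equation}\label{l2}
  \sum_j|x_j-z|^{-2}=\frac{\im s(z)}{\im z}.
\end{equation}
Let $\mathcal{S}\subset\mathcal{S}_0$ consist of the functions whose
points are distinct and satisfy $\sum_j(1+|x_j|)^{-1}=\infty$. To
$s\in\mathcal{S}_0$ we attach the random function
\begin{equation}\label{mDef}
  m(z)=s(z)+\sum_j\frac{\gamma_j-1}{x_j-z}.
\end{equation}
By \eqref{l2} the series converges almost surely, and $m$ is a
meromorphic Nevanlinna function with measure
$\sum_j\gamma_j\delta_{x_j}$.

Suppose that $s\in\mathcal{S}$, and put $x_0=+\infty$. Then $m$
increases from $-\infty$ to $+\infty$ on each interval
$(x_j,x_{j-1})$. For $j=1$ this holds because
$\sum_j\gamma_j(1+|x_j|)^{-1}=\infty$ almost surely. Thus, for
$w\in\R$, the function $m+w$ has exactly one zero $y_j$ in each of
these intervals.

\begin{definition}
For $s\in\mathcal{S}$ and $w\in\R$ we put
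\begin{equation*}
  \T_ws=s-\frac{m'}{m+w}.
\end{equation*}
In addition, $\T_{+\infty}s=s$.
\end{definition}

On the real line $m+w$ is negative precisely on the intervals
$(x_j,y_j)$. Differentiating the integral representation of the
Nevanlinna function $\log(m+w)$, we therefore get
\begin{equation*}
  \T_ws=s+\sum_j\Big(\frac1{y_j-z}-\frac1{x_j-z}\Big).
\end{equation*}
Hence $\T_ws$ belongs to $\mathcal{S}$ and has the points $y_j$. If $x$
is not a point of $s$, then
\begin{equation}\label{count}
  \#\{j:y_j>x\}=\#\{j:x_j>x\}+\mathbf{1}_{\{m(x)+w<0\}}.
\end{equation}

There is a similar operation when $s$ has finitely many points. Let
$h(z)=m(z)+w+\epsilon z$ with $\epsilon\geq0$, and suppose that $h$ is
positive near $+\infty$. Then $s-h'/h$ belongs to $\mathcal{S}_0$, and
its points are the zeros of $h(z)\prod_j(z-x_j)$. We refer to either
operation as a step with parameters $(w,\epsilon)$, where $\epsilon=0$
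in the infinite case, and we denote its result by $s^+$.

We write $s_n\to(s,e)$, where $e\geq0$ is an integer, if $s_n\to s$
locally uniformly in $\C_+$ and the points satisfy
\begin{equation*}
  x^n_j\to+\infty\quad(1\leq j\leq e),\qquad x^n_{e+j}\to x_j\quad(j\geq1).
\end{equation*}

\begin{lemma}\label{stepLemma}
Suppose that $s_n\to(s,e)$ with $s\in\mathcal{S}$. Apply to $s_n$ a
step with parameters $(w_n,\epsilon_n)$, where $w_n\to
w\in[-\infty,\infty]$ and $\epsilon_n\to0$. Then, in distribution,
\begin{equation*}
  s_n^+\to(\T_ws,e)\quad\text{if }w>-\infty,\qquad
  s_n^+\to(s,e+1)\quad\text{if }w=-\infty.
\end{equation*}
\end{lemma}

\begin{proof}
We attach the same variable $\gamma_j$ to $x^n_{e+j}$ and to $x_j$, and
further independent variables to the first $e$ points of $s_n$. Fix
$z\in\C_+$. With this labelling the sequences $(1/(x^n_j-z))_j$
converge termwise, and by \eqref{l2} so do their $\ell^2$-norms. They
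therefore converge in $\ell^2$, which gives $m_n(z)\to m(z)$ in
$L^2$. Hence every subsequence has a further subsequence along which,
almost surely, $m_n\to m$ locally uniformly on
$\C\setminus\{x_1,x_2,\ldots\}$.

Along such a subsequence $h_n'/h_n\to m'/(m+w)$ in $\C_+$, where the
limit is zero if $w=\pm\infty$. By interlacing, the first $e$ points of
$s_n^+$ tend to $+\infty$. The point with index $e+j$ is the zero of
the increasing function $h_n$ in $(x^n_{e+j},x^n_{e+j-1})$. It tends to
$y_j$ if $w$ is finite, to $x_j$ if $w=+\infty$, and to $x_{j-1}$ if
$w=-\infty$.
\end{proof}

We return to the two ensembles. To a row with scaled points $x_j$ we
associate the function
\begin{equation}\label{sn}
  s_n(z)=K_n+\sum_j\frac1{x_j-z},
\end{equation}
where $K_n=N^{1/3}$ in case (H) and $K_n=\kappa\varrho$ in case
(W). Substituting the scalings into Definition \ref{ensembleDef}, we
see that adding the $l$th spike is a step. Its parameters are
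$(w_l,0)$ in case (W). In case (H) they are
$(w_l-N^{-1/6}g,N^{-1/3})$, where $g$ is an independent centred normal
variable of variance $1/\theta$. It remains to treat the row that
precedes the spikes.

\begin{lemma}\label{baseLemma}
There is a random function $\sAi\in\mathcal{S}$, with points
$\fa_1,\fa_2,\ldots$, such that $\sAi(iy)-\sqrt{iy}\to0$ in probability
as $y\to\infty$. It is determined by its points. In both cases (H) and
(W), the function \eqref{sn} of the row preceding the spikes converges
in distribution to $(\sAi,0)$.
\end{lemma}

\begin{proof}
Let $G=\sum_j(\lambda_j-\zeta)^{-1}$, including any zero eigenvalues,
and let $\phi$ be a polynomial. We integrate by parts in
\eqref{hermite} or \eqref{laguerre} along the vector field
$\sum_jv(\lambda_j)\partial/\partial\lambda_j$, where
$v(\lambda)=1/(\lambda-\zeta)$ in case (H) and
$v(\lambda)=\lambda/(\lambda-\zeta)$ in case (W). This gives the loop
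equation
\begin{equation}\label{loop}
  \E\Big[\Lambda\,\phi(\bar G)+\frac1\theta\phi'(\bar G)
  \sum_j\frac{v(\lambda_j)}{(\lambda_j-\bar\zeta)^2}\Big]=0,
\end{equation}
where, with $\vartheta=\theta^{-1}-1$, we have respectively
\begin{equation*}
  \Lambda=G^2+\zeta G+N-r+\vartheta G',\qquad
  \Lambda=\zeta G^2+(\zeta+p-q)G+p+\vartheta(\zeta G)'.
\end{equation*}
Let $z$ be the scaled variable corresponding to $\zeta$, and write
$s=s_n(z)$. In case (H),
\begin{equation*}
  N^{-1/3}\Lambda=s^2-z+\vartheta s'+N^{-1/3}(zs-r).
\end{equation*}
In case (W) we put $\eta=\kappa/\zeta_+$ and find that
\begin{equation*}
  \kappa^2\zeta_+^{-1}\Lambda=(1+\eta z)(s^2+\vartheta s')-z
  +\eta\kappa(1-2\varrho)zs+\vartheta\eta(s-\kappa\varrho).
\end{equation*}
Here both $\eta$ and $\eta\kappa=(p^{-1/2}+q^{-1/2})^{2/3}$ tend to
zero. We now regard $\phi$ as a polynomial in $\bar s$. After the same
normalisation, the sum in \eqref{loop} becomes
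$\Sigma=\sum_j(x_j-z)^{-1}(x_j-\bar z)^{-2}$ in case (H), and $(1+\eta
z)\Sigma+\eta\overline{s'}$ in case (W).

Take $z=iy$ with $y\geq1$, and $\phi=\bar s^2-\bar z$. By \eqref{l2} we
have $|s'|\leq|s|/y$ and $|\Sigma|\leq|s|/y^2$. Let $A$ be the
$L^2$-norm of $s^2-z$, which is finite since $s$ is bounded for fixed
$n$. For fixed $y$, the loop equation gives
\begin{equation*}
  A^2\leq Cy^{-1}\|s\|_2A+Cy^{-2}\|s\|_2^2+o(1)\big(1+\E|s|^4\big),
\end{equation*}
where $C$ depends only on $\theta$. Since $\|s\|_2^2\leq A+y$ and
$\E|s|^4\leq2A^2+2y^2$, it follows that $\limsup_nA^2\leq
C'/y$. Furthermore, $|s+\sqrt z|\geq\im\sqrt z=\sqrt{y/2}$, and so
\begin{equation}\label{localLaw}
  \limsup_{n\to\infty}\E\big|s_n(iy)-\sqrt{iy}\big|^2\leq2C'y^{-2}.
\end{equation}

In particular, the functions $s_n$ are tight. By Theorem \ref{RRVThm},
any joint limit of $s_n$ and its points consists of a Nevanlinna
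function $s$ with measure $\sum_j\delta_{\fa_j}$ and the sequence
$(\fa_j)$. By \eqref{localLaw} and Fatou's lemma,
$s(iy)-\sqrt{iy}\to0$ in probability. This forces $c=0$. It also
exhibits $b$ as a limit in probability of functions of the $\fa_j$, so
the limit is unique and is the same in both cases. Finally, $s(iy)$ is
bounded on the event $\sum_j(1+|\fa_j|)^{-1}<\infty$. This event thus
has probability zero, and $s\in\mathcal{S}$.
\end{proof}

\begin{definition}
For $w\in(-\infty,\infty]^r$, the spiked Airy process
$\fa_1(w)>\fa_2(w)>\cdots$ is the sequence of points of
$\T_{w_r}\cdots\T_{w_1}\sAi$. For $k\geq0$ we put
\begin{equation*}
  F_k(x;w)=\PP\big(\fa_{k+1}(w)\leq x\big),
\end{equation*}
and $F_k=0$ for $k<0$.
\end{definition}

For $w\in[-\infty,\infty]^r$ we let $e(w)$ be the number of entries
equal to $-\infty$, and $\hat w$ the vector obtained on replacing these
entries by $+\infty$. We can now state our first main result.

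\begin{theorem}\label{limitThm}
Let $\beta>0$. In either case (H) or (W), suppose that the scaled
spikes converge to $w\in[-\infty,\infty]^r$, and put $e=e(w)$. Then
$x_1,\ldots,x_e$ tend to $+\infty$ in probability, and
$(x_{e+1},x_{e+2},\ldots)$ converges in finite-dimensional
distributions to $(\fa_1(\hat w),\fa_2(\hat w),\ldots)$. The law of the
spiked Airy process is symmetric in its parameters.
\end{theorem}

\begin{proof}
We start from Lemma \ref{baseLemma} and apply Lemma \ref{stepLemma} $r$
times. Before each application we use Skorokhod's representation and
condition on the current row, and in case (H) also on $g$. The symmetry
is inherited from Lemma \ref{densityLemma}.
\end{proof}

\begin{corollary}\label{boundaryCor}
Each $F_k$ is symmetric in $w$ and non-decreasing in every $w_i$, and
$F_{k,N}\to F_k$ pointwise on $\R^{1+r}$. Moreover, $F_k$ has a
continuous extension to $\R\times[-\infty,\infty]^r$, and for $k\geq0$,
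\begin{gather}
  F_k(x;w)=F_{k-e(w)}(x;\hat w),\label{bc1}\\
  F_k(x;w)\to1\quad\text{as }x\to\infty,\text{ uniformly for }w\in[0,\infty]^r.\label{bc2}
\end{gather}
\end{corollary}

\begin{proof}
A fixed $x$ is almost surely not a point of the spiked Airy
process. For $\sAi$ this is Lemma \ref{airyLemma}. The property is
preserved by $\T_w$, since $m(x)$ has a continuous conditional
law. Hence Theorem \ref{limitThm} gives $F_{k,N}\to F_k$. In the same
way, repeated use of Lemma \ref{stepLemma} shows that $F_k(x_n;w^n)\to
F_{k-e(w)}(x;\hat w)$ whenever $x_n\to x$ and $w^n\in\R^r$ tends to
$w$. This proves continuity and \eqref{bc1}. Monotonicity in $w_r$
follows from \eqref{count}, and in the other variables by
symmetry. Finally, for $w\in[0,\infty]^r$ we have $F_k(x;w)\geq
F_0(x;0,\ldots,0)$, which tends to one.
\end{proof}

\section{Differential equations for the limit laws}
We now pass to the limit in Corollary \ref{finiteCor}. In order to
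obtain classical solutions, also where some of the $w_i$ coincide, we
first show that the gamma variables make $F_k$ smooth in $w$.

\begin{lemma}\label{smoothLemma}
The function $F_k(x;w)$ is infinitely differentiable in $w\in\R^r$, and
all its derivatives in $w$ are continuous on $\R^{1+r}$.
\end{lemma}

\begin{proof}
Fix $x$ and $w_1,\ldots,w_{r-1}$, and let $x_j$ be the points of
$s=\T_{w_{r-1}}\cdots\T_{w_1}\sAi$. Let $M$ be the number of these
points above $x$. By \eqref{count},
\begin{equation}\label{lastStep}
  F_k(x;w)=\PP(M<k)+\E\Big[\mathbf{1}_{\{M=k\}}\PP\big(m(x)\geq-w_r\,\big|\,s\big)\Big].
\end{equation}
Given $l\geq1$, choose an integer $J>l/\theta$. Interlacing gives
$\fa_j\leq x_j\leq\fa_1$ for $j\geq r$. So at least $J$ of the points
$x_j$ lie within distance $R=|x|+|\fa_1|+|\fa_{r+J}|$ of $x$. By
\eqref{mDef}, the conditional characteristic function of $m(x)$ has
modulus
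\begin{equation*}
  \prod_j\Big(1+\frac{t^2}{\theta^2(x_j-x)^2}\Big)^{-\theta/2}
  \leq\Big(1+\frac{t^2}{\theta^2R^2}\Big)^{-J\theta/2}.
\end{equation*}
By Fourier inversion, the $l$th derivative in $w_r$ of the conditional
probability in \eqref{lastStep} is at most a constant times
$R^l$. Lemma \ref{airyLemma} and the symmetry of $F_k$ now give
\begin{equation*}
  |\partial_i^lF_k(x;w)|\leq C_l(1+|x|)^l,\qquad i=1,\ldots,r,\quad l\geq1.
\end{equation*}
The operators $\sum_i\partial_i^{2l}$ are elliptic. Interior regularity
and Sobolev's inequality therefore show that all mixed derivatives in
$w$ exist and are locally bounded on $\R^{1+r}$. Since $F_k$ is
continuous, they are jointly continuous by the Arzel\`a--Ascoli
theorem.
\end{proof}

\begin{theorem}\label{pdeThm}
For all $\beta>0$ and $k\geq0$, the function $F_k$ is smooth on
$\R^{1+r}$ and satisfies
\begin{equation*}
  \mathcal{L}_iF_k=0,\qquad i=1,\ldots,r.
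\end{equation*}
In particular, it is a solution of \eqref{BV}.
\end{theorem}

\begin{proof}
On the open set where the $w_j$ are distinct, the coefficients of
\eqref{LiN} converge to those of \eqref{Li}, locally uniformly with all
derivatives. The functions $F_{k,N}$ converge boundedly to $F_k$. Hence
$\mathcal{L}_iF_k=0$ on this set, in the sense of distributions.

By Lemma \ref{smoothLemma} and symmetry, the quotients
$(\partial_iF_k-\partial_jF_k)/(w_i-w_j)$ extend continuously to
$\R^{1+r}$, together with all their derivatives in $w$. The same is
then true of $(\partial_x-\mathcal{L}_i)F_k$. For distinct $w_j$, the
increments of $F_k$ in $x$ are the integrals of this function, and by
continuity this remains true for all $w$. Thus $\partial_xF_k$ exists
and the equation holds everywhere. Differentiating it repeatedly shows
that $F_k$ is smooth.
\end{proof}

The separate equations carry information that is not visible in their
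sum. For instance, they give a closed equation for two equal spikes.

\begin{corollary}
For $r=2$, the function $f(x,w)=F_k(x;w,w)$ satisfies
\begin{equation*}
  \Big(\frac1\theta\partial_w+x-w^2\Big)
  \Big(\partial_x+\frac1{4\theta}\partial_w^2+\frac{x-w^2}2\partial_w\Big)f
  +\Big(1+\frac1{2\theta}\Big)w\,\partial_wf=0.
\end{equation*}
\end{corollary}

\begin{proof}
Write $F_k(x;w+v,w-v)=f+gv^2+O(v^4)$. The coefficients of $v^0$ and
$v^1$ in $\mathcal{L}_1F_k=0$ are
\begin{gather*}
  \Big(\partial_x+\frac1{4\theta}\partial_w^2+\frac{x-w^2}2\partial_w\Big)f
  +\Big(1+\frac1{2\theta}\Big)g=0,\\
  \Big(\frac1\theta\partial_w+x-w^2\Big)g-w\,\partial_wf=0.
\end{gather*}
It remains to eliminate $g$.
\end{proof}

\section{The diffusion and uniqueness}
In this section we prove that \eqref{BV}, \eqref{bc1} and \eqref{bc2}
determine the functions $F_k$, and we identify them with explosion
probabilities. Put $\mathcal{L}=\mathcal{L}_1+\cdots+\mathcal{L}_r$,
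which is the operator in \eqref{BV}. For $x\in\R$ and $w\in\R^r$ we
consider the system
\begin{equation}\label{sde}
  dX_i=\frac2{\sqrt\beta}\,dB_i+\Big(x+rt-X_i^2+\sum_{j\neq i}\frac2{X_i-X_j}\Big)dt,
  \qquad X_1\geq\cdots\geq X_r.
\end{equation}
Here the $B_i$ are independent Brownian motions, and $X(0)$ is the
decreasing rearrangement of $w$.

Without the drift $x+rt-X_i^2$ this is Dyson's Brownian motion. C\'epa
and L\'epingle \cite{CL} proved that the latter has a unique strong
solution for every $\beta>0$, and that the singular terms are locally
integrable in time. By Girsanov's theorem and localisation, \eqref{sde}
thus defines a strong Markov process, unique in law, up to the time
$\tau$ at which it leaves all bounded sets. If $f(x;w)$ is symmetric in
$w$ and of class $C^{1,2}$, then It\^o's formula shows that
$f(x+rt;X(t))$ has drift $\mathcal{L}f$ on $[0,\tau)$.

\begin{lemma}\label{explosionLemma}
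Almost surely on $\{\tau<\infty\}$, the limit $X(\tau-)$ exists in
$[-\infty,\infty)^r$, and $e(X(\tau-))\geq1$.
\end{lemma}

\begin{proof}
If $\psi$ is a smooth function with bounded second derivative, then
\begin{equation*}
  \mathcal{L}\sum_i\psi(w_i)=\sum_i(x-w_i^2)\psi'(w_i)+O(\|\psi''\|_\infty).
\end{equation*}
First take $\psi$ convex, equal to zero on $(-\infty,0]$, and linear
with slope one near $+\infty$. The non-negative process
$\sum_i\psi(X_i)$ then has a drift that is bounded above on bounded
time intervals. By the supermartingale convergence theorem, $X_1$ stays
bounded above on $[0,\tau)$ when $\tau<\infty$.

Next take $\psi$ with compact support. Both the drift and the diffusion
coefficient of $\sum_i\psi(X_i)$ are now bounded on bounded time
intervals, so this process has a limit at $\tau$. Letting $\psi$ run
through a countable dense set, we find that $\sum_i\delta_{X_i(t)}$
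converges vaguely as $t\uparrow\tau$. Since the particles are ordered
and bounded above, each of them converges in $[-\infty,\infty)$. By the
definition of $\tau$, at least one limit is $-\infty$.
\end{proof}

The condition \eqref{bc2} says nothing about negative values of the
$w_i$. We therefore have to show that no particle lingers near the
unstable zero $-\sqrt{x+rt}$ of the drift.

\begin{lemma}\label{escapeLemma}
Let $\tau_0$ be the minimum of $\tau$ and the first time at which
$X_r\geq0$. There are constants $x_*>0$ and $C$ such that
\begin{equation*}
  \E\log(1+r\tau_0/x)\leq C\qquad\text{for all }x\geq x_*,\ w\in\R^r.
\end{equation*}
\end{lemma}

\begin{proof}
Choose a smooth function $\eta$ which equals one on $(-\infty,0]$, is
positive on $(-\infty,\frac12)$ and vanishes on $[\frac12,\infty)$. Let
$\chi$ be a primitive of
\begin{equation*}
  \chi'(u)=(1+u)(1+u^2)^{-3/2}\eta(u).
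\end{equation*}
Then $\chi$ is bounded. For $x>0$ we put $u_i=w_i/\sqrt x$ and
$\Psi(x;w)=\sum_i\chi(u_i)$. A direct computation gives
\begin{equation*}
  x\mathcal{L}\Psi=x^{3/2}\sum_iA(u_i)+R(u),
\end{equation*}
where $A(u)=(1-u^2)\chi'(u)$ and
\begin{equation*}
  R(u)=\frac1\theta\sum_i\chi''(u_i)+2\sum_{i<j}\frac{\chi'(u_i)-\chi'(u_j)}{u_i-u_j}
  -\frac r2\sum_iu_i\chi'(u_i).
\end{equation*}
The function $A$ is non-negative and extends continuously to
$[-\infty,\infty]$, with $A(-\infty)=1$. Its zero set is
$Z=\{-1\}\cup[\frac12,\infty]$. The function $R$ extends continuously
to $[-\infty,\infty]^r$, because $u\chi'(u)$ and $\chi''(u)$ vanish at
infinity.

Consider the compact set $\mathcal{K}=\{u\in[-\infty,\infty]^r:\min_iu_i\leq0\}$.
On $Z$ we have $\chi'=0$ and $\chi''\geq0$. At a point of
$\mathcal{K}\cap Z^r$ some $u_i$ equals $-1$, and hence
$R\geq\chi''(-1)/\theta>0$ there. So $R$ is bounded below by a positive
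constant on a neighbourhood of $\mathcal{K}\cap Z^r$. On the rest of
$\mathcal{K}$, the sum $\sum_iA(u_i)$ is bounded below by a positive
constant while $R$ is bounded. Consequently there are $c>0$ and $x_*$
such that $\mathcal{L}\Psi\geq c/x$ whenever $x\geq x_*$ and
$\min_iw_i\leq0$. It\^o's formula and monotone convergence now give
\begin{equation*}
  \E\int_0^{\tau_0}\frac{c\,dt}{x+rt}\leq2r\|\chi\|_\infty,
\end{equation*}
which is the assertion.
\end{proof}

Following \cite{BV2}, we continue the process after $\tau$ by
restarting the exploded particles from $+\infty$. We make this precise
as follows. For real $L$, we move each particle that reaches $-\infty$
to the position $L$, reorder the particles, and continue according to
\eqref{sde}. Let $G_k^L(x;w)$ be the probability that there are at most
$k$ explosions in total, counted with multiplicity. Restarting from
$+\infty$ then means that we let $L\to\infty$.

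\begin{theorem}\label{diffusionThm}
Let $\beta>0$ and $r\geq1$.
\begin{enumerate}
\item The sequence $(F_k)_{k\geq0}$ is the only sequence of bounded
continuous functions on $\R\times[-\infty,\infty]^r$ which are
symmetric in $w$, of class $C^{1,2}$ on $\R^{1+r}$, and satisfy
\eqref{BV}, \eqref{bc1} and \eqref{bc2}. Here functions with a negative
index are zero.
\item For all $k\geq0$,
\begin{equation*}
  F_k(x;w)=\lim_{L\to\infty}G_k^L(x;w),
\end{equation*}
uniformly for $w\in\R^r$ and $x$ in compact sets. In particular,
$F_0(x;w)=\PP(\tau=\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary \ref{boundaryCor} and Theorem \ref{pdeThm}, the sequence
$(F_k)$ has the properties in (1). Let $(\tilde F_k)$ be any sequence
with these properties. Then $\tilde F_k(x+rt;X(t))$ is a bounded local
martingale on $[0,\tau)$. It therefore has a limit as $t\uparrow\tau$,
whose expectation is $\tilde F_k(x;w)$.

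On $\{\tau=\infty\}$, Lemma \ref{escapeLemma} and the Markov property
provide arbitrarily large times at which $X_r\geq0$. By \eqref{bc2} the
limit equals one on this event. On $\{\tau<\infty\}$ we write
$Y=X(\tau-)$, and the limit is given by Lemma \ref{explosionLemma} and
\eqref{bc1}. Hence
\begin{equation}\label{recursion}
  \tilde F_k(x;w)=\PP(\tau=\infty)
  +\E\big[\tilde F_{k-e(Y)}(x+r\tau;\hat Y)\,;\,\tau<\infty\big]
\end{equation}
for all $(x,w)\in\R^{1+r}$. Since $e(Y)\geq1$, this formula and
continuity determine $\tilde F_k$ from the functions with smaller
index. This proves (1), as well as the formula for $F_0$.

To prove (2), we first show that
\begin{equation}\label{late}
  \lim_{T\to\infty}\sup_{x\in I,\,w\in\R^r}\PP(T<\tau<\infty)=0
\end{equation}
for each compact interval $I$. Given $\epsilon>0$, choose $t_1$ so
large that, for all $x\in I$, we have $x+rt_1\geq x_*$ and
$F_0(x+rt_1;0,\ldots,0)\geq1-\epsilon$. We apply Lemma
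\ref{escapeLemma} at time $t_1$. For $T$ large, uniformly in $x\in I$
and $w$, the probability that $\tau>T$ and $X_r<0$ throughout $[t_1,T]$
is at most $\epsilon$. On the other hand, from a time $t\geq t_1$ at
which $X_r\geq0$, the probability of a later explosion is
$1-F_0(x+rt;X(t))\leq\epsilon$. This gives \eqref{late}.

Now let $Y^L$ be obtained from $Y$ by replacing the entries $-\infty$
by $L$. By the strong Markov property, $G_k^L$ satisfies
\eqref{recursion} with $\hat Y$ replaced by $Y^L$. Subtracting the two
formulas, we obtain
\begin{equation*}
  G_k^L(x;w)-F_k(x;w)
  =\E\big[G^L_{k-e(Y)}(x+r\tau;Y^L)-F_{k-e(Y)}(x+r\tau;\hat Y)\,;\,\tau<\infty\big].
\end{equation*}
We argue by induction on $k$. By \eqref{late} it suffices to consider
the event $\tau\leq T$. On this event the difference of $G^L_{k-e(Y)}$
and $F_{k-e(Y)}$ at the point $(x+r\tau;Y^L)$ tends to zero uniformly,
by the induction hypothesis. The difference of the values of
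$F_{k-e(Y)}$ at $Y^L$ and at $\hat Y$ also tends to zero uniformly,
since this function is uniformly continuous on compact subsets of
$\R\times[-\infty,\infty]^r$.
\end{proof}

\begin{remark}
For $r=1$, and for $\beta=1,2,4$, Theorems \ref{limitThm} and
\ref{diffusionThm} recover the descriptions of the limit laws in
\cite{BV1} and \cite{BV2}, respectively. The only result on edge limits
that we have used is Theorem \ref{RRVThm}, which concerns the ensembles
without spikes.
\end{remark}

\section{Concluding remarks}
We have constructed the critical limit of the spiked Hermite and
Wishart ensembles for all $\beta$ and all ranks, and we have shown that
its one-point distribution functions are given by the diffusion
\eqref{sde}. The kernel identity was needed only for the Hermite
ensemble. By Lemma \ref{stepLemma}, the same limit laws arise whenever
$r$ steps are applied to a sequence of configurations that satisfies
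the conclusion of Lemma \ref{baseLemma}.

Several questions remain. For $\beta=1,2,4$ the spiked Airy process is
the spectrum of a Schr\"odinger operator with a matrix potential
\cite{BV2}. We do not know of such an operator for other values of
$\beta$ when $r\geq2$. Our construction gives the joint law of all the
points, but the operators \eqref{Li} describe only one point at a
time. It would be interesting to find a corresponding description of
the joint distribution functions. Finally, Ram\'irez and Rider
\cite{RR} have obtained analogues of \eqref{BV} and \eqref{sde} at the
hard edge for $\beta=1,2,4$. We expect that a Laguerre version of Lemma
\ref{idLemma} will extend their results to all $\beta$, but we have not
carried this out.

\end{document}
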